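\documentclass[a4paper]{amsart}
\usepackage[left=35truemm,right=35truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[A short proof of a reverse square function estimate]{A short proof of the reverse square function estimate for degenerate curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending results of C\'ordoba--Fefferman and of Schippa, Bulj--Inami--Shiraki found the sharp loss in the $L^4$ reverse square function estimate for the curve $(\xi,|\xi|^a)$, $a\in(0,\infty)\setminus\{1\}$, cut into vertical strips of equal width. We give a short proof of their theorem, including its sharpness. The products $F_jF_k$ of frequency pieces are sorted by the residue class of $k-j$, and each class turns out to be exactly orthogonal, so no overlaps need to be counted. As a by-product, we determine the dependence on $a$ up to absolute constants.
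\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main result}

The $L^4$ norm of a function $F$ is determined by the $L^2$ norm of $F^2$. When $\widehat F$ is supported near a curve in the plane, one can therefore estimate it by looking for orthogonality among the products of two frequency pieces of $F$. For the parabola, this idea gives the reverse square function estimate of C\'ordoba and Fefferman \cite{Cordoba79,Cordoba82,Fefferman73}.

Curves of finite type, such as $(\xi,\xi^k)$ with an integer $k\ge3$, were treated by Biggs--Brandes--Hughes \cite{BBH} and Schippa \cite{Schippa}, and Gan \cite{Gan} studied the parabola with caps shorter than the canonical ones. Recently, Bulj--Inami--Shiraki \cite{BIS} obtained the sharp $L^4$ estimate for all power curves and all scales of decomposition. To state it, let $a\in(0,\infty)\setminus\{1\}$ and $b,\delta>0$, and put
\[
\Gamma_a(\delta):=\bigl\{\xi\in\R^2:\ |\xi_1|\le1,\ \bigl|\xi_2-|\xi_1|^a\bigr|\le\delta\bigr\},
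\qquad h:=\delta^{1/b}.
\]
Let $\Omega\subset[-1,1]$ be a set whose points are at least $2h$ apart, so that the intervals $I_\omega:=(\omega-h,\omega+h)$, $\omega\in\Omega$, are disjoint. For $F\in\mathcal S(\R^2)$, define
\[
\widehat{F_\omega}(\xi):=1_{I_\omega}(\xi_1)\widehat F(\xi),
\qquad
SF:=\Bigl(\sum_{\omega\in\Omega}|F_\omega|^2\Bigr)^{\frac12}.
\]
We write $R_{a,b}(\delta)$ for the best constant in
\begin{equation}\label{e:main}
\|F\|_{L^4(\R^2)}\le R_{a,b}(\delta)\,\|SF\|_{L^4(\R^2)},
\end{equation}
taken over all such $\Omega$ and all $F\in\mathcal S(\R^2)$ with $\supp\widehat F\subset\Gamma_a(\delta)$ and $F=\sum_\omega F_\omega$.

\begin{thm}[{\cite[Theorem~1.2]{BIS}}]\label{t:BIS}
For $a\in(0,\infty)\setminus\{1\}$, $b>0$ and $0<\delta\le1$,
\[
R_{a,b}(\delta)\sim_a\delta^{-\frac{\rho(a,b)}4},
\qquad
\rho(a,b):=\max\Bigl\{0,\ \frac1b-\frac1a,\ \frac1b-\frac12\Bigr\}.
\]
\end{thm}

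The conditions $F=\sum_\omega F_\omega$ and $\delta\le1$ are tacit in \cite{BIS}. Without the first, $SF$ could vanish for a nonzero $F$. Without the second, $\delta^{-\rho(a,b)/4}$ could tend to zero.

We prove Theorem~\ref{t:BIS} in an explicit form, which takes no additional work. Set
\begin{equation}\label{e:ell}
m:=\max\{a,2\},
\qquad
c_a:=\frac{a|a-1|}{m-1},
\qquad
\ell:=\min\bigl\{1,(\delta/c_a)^{1/m}\bigr\}.
\end{equation}

\begin{thm}\label{t:main}
For $a\in(0,\infty)\setminus\{1\}$ and all $b,\delta>0$,
\[
\frac12\Bigl(1+\frac\ell h\Bigr)^{\frac14}
\le R_{a,b}(\delta)\le
5\Bigl(1+\frac\ell h\Bigr)^{\frac14}.
\]
\end{thm}

This contains Theorem~\ref{t:BIS}: if $\delta\le1$, then $\ell\sim_a\delta^{1/m}$, and hence
\[
1+\frac\ell h\sim_a\max\bigl\{1,\delta^{\frac1m-\frac1b}\bigr\}=\delta^{-\rho(a,b)}.
\]

Let us compare the two proofs. Both split the curve at the origin and expand $F^2$. In \cite{BIS}, the task is then to bound the overlap of the Fourier supports of the products $F_\omega F_{\omega'}$. This is done by estimating a sublevel set with van der Corput's lemma, maximizing the result over the frequency, thickening the set in the plane, and packing discs into it. A second argument, sketched in \cite[Appendix~B]{BIS}, avoids van der Corput's lemma. It covers only the scale $b=m$, where there is no loss, and treats three ranges of $a$ separately.

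Here these steps are replaced by one lemma, with no cases in $a$ or $b$. Number the pieces on the right half of the curve consecutively. For a suitable integer $M\sim1+\ell/h$, the products $F_jF_k$ with $j\le k$ and $k-j$ in a given residue class modulo $M$ are pairwise orthogonal. The reason is that two pairs of frequencies with the same sum are nested, and the curvature prevents their index gaps from differing by as much as $M$. Thus $F^2$ is a sum of $M$ orthogonal sums, which costs $M^{1/2}$ in the $L^2$ norm of $F^2$ and $M^{1/4}$ in \eqref{e:main}.

Some of the ingredients are well known. Lower bounds for second differences like \eqref{e:difference} below appear in \cite{BBH}, \cite[Section~2]{Schippa}, \cite[Lemma~2]{DET} and \cite[Appendix~B]{BIS}. It is also standard to split the pieces themselves into sparse families, as in \cite[Section~6]{GGPRY}, although the triangle inequality in $L^4$ over $M$ such families would cost $M^{3/4}$. For the cone, Cushman--Demeter--Wu \cite{CDW} exploit the ordering of four frequencies and a dyadic decomposition of index gaps. The point of the present note is that sorting the \emph{pairs} by their gap modulo $M$ gives the sharp power of $M$ at once.

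For sharpness we use the familiar example of an arithmetic progression, near the same two points of the curve as in \cite{BIS}. There the progression is lifted to the curve, and convolutions of bump functions are estimated in several ranges of $b$. We place it on a straight segment inside $\Gamma_a(\delta)$. The bumps can then be arbitrarily narrow, and one exact computation covers every $b$.

\subsection*{Notation}
We abbreviate $\|\cdot\|_{L^p(\R^2)}$ to $\|\cdot\|_p$ and use $\widehat F(\xi)=\int F(x)e^{-2\pi ix\cdot\xi}\dd x$. The relation $A\sim_aB$ means that $A/B$ lies between two positive constants depending only on $a$; without the subscript, the constants are absolute. We put $\theta_\omega:=\Gamma_a(\delta)\cap(I_\omega\times\R)$. For $F$ as in \eqref{e:main}, the function $\widehat{F_\omega}$ is bounded and vanishes outside the bounded set $\theta_\omega$, so $F_\omega\in L^2\cap L^\infty$.

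\subsection*{Overview}
Section~\ref{s:proof} contains the whole proof of Theorem~\ref{t:main}. It uses only calculus, the Cauchy--Schwarz inequality and Plancherel's theorem. Appendix~\ref{s:convex}, which is not needed for that proof, records what the same argument gives for an arbitrary convex graph.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{Lemma}
Let $\omega_1<\omega_2<\cdots$ be the points of $\Omega\cap[h,\infty)$. We write $I_j$, $\theta_j$, $F_j$ for $I_{\omega_j}$, $\theta_{\omega_j}$, $F_{\omega_j}$, and set
\[
M:=\lceil2\ell/h\rceil+2.
\]

\begin{lem}\label{l:disjoint}
Suppose that $j\le k$, $j'\le k'$ and $k-j\equiv k'-j'\pmod M$. If $\theta_j+\theta_k$ meets $\theta_{j'}+\theta_{k'}$, then $(j,k)=(j',k')$.
\end{lem}

\begin{proof}
A common point gives $s\in I_j$, $t\in I_k$, $s'\in I_{j'}$, $t'\in I_{k'}$, all in $(0,1]$, such that
\[
s+t=s'+t',
\qquad
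|s^a+t^a-(s')^a-(t')^a|\le4\delta.
\]
We may assume $s\le t$: this is automatic if $j<k$, and if $j=k$ we can swap the two points. Likewise $s'\le t'$. Exchanging the pairs if necessary, we may also assume $s\le s'$. Then the pairs are nested:
\[
s'=s+u,\qquad t'=s+v,\qquad t=s+u+v,\qquad\text{where }0\le u\le v.
\]
Since $z^{a-2}\ge z^{m-2}\ge y^{m-2}$ for $0<y\le z\le1$, the fundamental theorem of calculus gives
\begin{equation}\label{e:difference}
\begin{aligned}
4\delta\ge|s^a+t^a-(s')^a-(t')^a|
&=a|a-1|\int_0^u\!\!\int_0^v(s+x+y)^{a-2}\dd y\dd x\\
&\ge a|a-1|\,u\int_0^uy^{m-2}\dd y=c_au^m.
\end{aligned}
\end{equation}
As $m\ge2$ and $u\le1$, it follows that $u\le2\ell$.

From $s'-s=u\ge0$ we get $0\le2h(j'-j)\le\omega_{j'}-\omega_j<u+2h$. In the same way, $t-t'=u$ gives $0\le2h(k-k')<u+2h$. Hence
\[
0\le(j'-j)+(k-k')<\frac uh+2\le M.
\]
This sum equals $(k-j)-(k'-j')$, which is a multiple of $M$. It is therefore zero, and so are its two nonnegative terms.
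\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{t:main}}

\begin{proof}
Let $F^+:=\sum_jF_j$. With $\epsilon_{jj}:=1$ and $\epsilon_{jk}:=2$ for $j<k$, we have
\[
(F^+)^2=\sum_{r=1}^MG_r,
\qquad
G_r:=\sum_{\substack{j\le k\\ k-j\equiv r\ (\mathrm{mod}\ M)}}\epsilon_{jk}F_jF_k.
\]
The Fourier transform of $F_jF_k$ vanishes outside $\theta_j+\theta_k$. By Lemma~\ref{l:disjoint} and Plancherel's theorem, the terms of each $G_r$ are pairwise orthogonal. Thus
\begin{equation}\label{e:half}
\|F^+\|_4^4
\le M\sum_{r=1}^M\|G_r\|_2^2
=M\sum_{j\le k}\epsilon_{jk}^2\|F_jF_k\|_2^2
\le2M\sum_{j,k}\|F_jF_k\|_2^2
\le2M\|SF\|_4^4.
\end{equation}
By reflection in the first variable, $F^-:=\sum_{\omega\le-h}F_\omega$ obeys the same bound. At most one point of $\Omega$ lies in $(-h,h)$, so $|F-F^+-F^-|\le SF$. Since $M\le3(1+\ell/h)$, we conclude that
\[
\|F\|_4\le\bigl(1+2(2M)^{\frac14}\bigr)\|SF\|_4\le5\Bigl(1+\frac\ell h\Bigr)^{\frac14}\|SF\|_4.
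\qedhere
\]
\end{proof}

\subsection{Sharpness of the bound in Theorem~\ref{t:main}}\label{s:sharp}

\begin{proof}
Fix any $\Omega$ for which the closures of the $I_\omega$ cover $[-1,1]$, for instance $\lceil1/h\rceil$ points with spacing $2h$, placed symmetrically about the origin.

The interior of $\Gamma_a(\delta)$ contains an open line segment whose projection to the first axis has length $\ell/2$. For $a\ge2$, take $\{(u,0):0<u<\ell/2\}$, on which $u^a<\delta/c_a=\delta/a$. For $a<2$, take the part of the tangent line at $\xi_1=\frac12$ that lies over $(\frac12,\frac12+\frac\ell2)$. The second derivative of $t^a$ is at most $4c_a$ in absolute value on $[\frac12,1]$, so the vertical distance from this segment to the curve is at most $2c_a(\ell/2)^2<\delta$.

Let $n:=\lceil\ell/(4h)\rceil$. Since $2h(n-1)<\ell/2$, the segment contains an arithmetic progression $p_1,\dots,p_n$ whose first coordinates have spacing $2h$. After sliding it slightly along the segment, we may assume that none of these coordinates is an endpoint of an $I_\omega$. The points $p_j$ then lie in the interiors of $n$ different sets $\theta_\omega$. Choose a nonzero $\Psi\in\mathcal S(\R^2)$ with $\widehat\Psi$ supported in a disc $B$ about the origin, of radius less than $h/2$ and so small that each $p_j+B$ lies in the corresponding $\theta_\omega$. Then
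\[
F(x):=\Psi(x)\sum_{j=1}^ne^{2\pi ip_j\cdot x}
\]
is admissible in \eqref{e:main}, and $SF=\sqrt n\,|\Psi|$.

The $n^2$ sums $p_j+p_k$ take $2n-1$ values $q$, which are at least $2h$ apart. If $\nu(q)$ is the multiplicity of $q$, then $F(x)^2=\sum_q\nu(q)\Psi(x)^2e^{2\pi iq\cdot x}$. These terms have Fourier supports in the disjoint discs $q+2B$, so Plancherel's theorem and the Cauchy--Schwarz inequality give
\[
\|F\|_4^4=\|\Psi\|_4^4\sum_q\nu(q)^2\ge\frac{n^4}{2n-1}\|\Psi\|_4^4\ge\frac n2\|SF\|_4^4.
\]
As $5n\ge1+\ell/h$, we obtain $R_{a,b}(\delta)^4\ge\frac1{10}(1+\ell/h)$, which implies the lower bound.
\end{proof}

\appendix

\section{Arbitrary convex curves}\label{s:convex}

Let $\phi:[-1,1]\to\R$ be continuous and convex. Define $\Gamma_\phi(\delta)$ and $R_{\phi,b}(\delta)$ as before, with $\phi(\xi_1)$ in place of $|\xi_1|^a$. Let $L$ be the supremum of the horizontal lengths of the line segments in the interior of $\Gamma_\phi(\delta)$. The next statement says that such segments account for the entire loss.

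\begin{prop}
We have $\frac12(1+L/h)^{1/4}\le R_{\phi,b}(\delta)\le2(1+L/h)^{1/4}$.
\end{prop}

\begin{proof}
The lower bound follows from Section~\ref{s:sharp}, applied to a segment of horizontal length $L/2$. For the upper bound, number all the points of $\Omega$ from left to right, and let $s,t,s',t',u$ be as in the proof of Lemma~\ref{l:disjoint}. Suppose that $u>0$. The right derivative $\phi'$ is nondecreasing and $t-s\ge2u$, so in place of \eqref{e:difference} we have
\[
4\delta\ge\int_0^u\bigl(\phi'(t-x)-\phi'(s+x)\bigr)\dd x
\ge\frac u2\Bigl(\phi'(s+u)-\phi'\bigl(s+\tfrac u2\bigr)\Bigr).
\]
Thus $\phi'$ increases by at most $8\delta/u$ on $[s+\frac u2,s+u]$. The right tangent at $s+\frac u2$ therefore stays in the interior of $\Gamma_\phi(\delta)$ over $(s+\frac u2,s+\frac{5u}8)$, and so $u\le8L$. The rest of the proof of Lemma~\ref{l:disjoint} applies with $M=\lceil8L/h\rceil+2$, and \eqref{e:half} gives $R_{\phi,b}(\delta)^4\le2M\le16(1+L/h)$.
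\end{proof}

\end{document}
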